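\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Idm}{Idm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Peirce spectrum determines a general algebra]{A general commutative nonassociative algebra is determined by its Peirce spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

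\begin{abstract}
The Peirce spectrum of a commutative algebra is the set of all eigenvalues of the multiplications by its nonzero idempotents. We prove that, in every dimension, a general complex commutative algebra is determined up to a unique isomorphism by this finite set of numbers. Equivalently, a general quadratic self-map of a projective space is determined by the eigenvalues at its fixed points. The proof rests on a special property of the number $\frac12$: gametization dilates the spectrum of each idempotent about $\frac12$, and the dilation factors reveal the coordinates of the idempotents. We also construct families of algebras with constant spectrum, and an isospectral algebra which is not medial.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of commutative nonassociative algebras starts from the eigenvalues of the operator $L_c:x\mapsto cx$, where $c$ is an idempotent. In a Jordan algebra they belong to $\{0,\frac12,1\}$, and axial algebras are defined by prescribing such eigenvalues together with fusion laws. Tkachev \cite{Tk} showed that $\frac12$ is a root of the Peirce polynomial of every algebra identity. Krasnov and Tkachev \cite{KT1} showed that the spectra of different idempotents are tied together by relations, called syzygies, even when no identity is imposed. These results pass from an algebra to its spectrum. Here we consider the converse problem: can an algebra be recovered from its spectrum?

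We need some notation to state the answer. All algebras are commutative and defined over $\C$, unless stated otherwise. Let $\Idm(A)$ be the set of nonzero idempotents of $A$, and let $\sigma(c)$ be the set of eigenvalues of $L_c$. As in \cite{FT}, the \emph{Peirce spectrum of the algebra} is
\[
\sigma(A)=\bigcup_{c\in\Idm(A)}\sigma(c)\subset\C .
\]
This is a plain set of numbers. It records neither fusion laws nor which eigenvalues belong to the same idempotent. The algebra structures on $V=\C^n$ form the vector space $\cV=S^2V^*\otimes V$.

\begin{theorem}\label{th1}
For every $n\ge2$ there is a dense Zariski open set $\cU\subset\cV$ such that every $A\in\cU$ has the following properties:
\begin{itemize}
\item[(A)] $\sigma(A)$ consists of $1$ and exactly $(n-1)(2^n-1)$ other numbers, none of which is $\frac12$;
\item[(B)] if $A'$ is any $n$-dimensional commutative algebra with $\sigma(A')=\sigma(A)$, then there is exactly one isomorphism $A\to A'$.
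\end{itemize}
\end{theorem}

Some comments are in order. No genericity is assumed of $A'$. The theorem implies that every rational invariant of commutative algebras is a rational function of the Peirce spectrum, and it descends to subfields of $\C$; see Section~\ref{sec:appl}. The proof does not give explicit equations for the complement of $\cU$.

The squaring map of an algebra induces a quadratic self-map of $\PP^{n-1}$ and a foliation of degree two on $\PP^{n-1}$. Most of the earlier work on our problem is written in that language.
\begin{itemize}
\item[1)] For $n=2$ the theorem is elementary, and it is contained in Milnor's description of quadratic rational maps \cite{Mi}.
\item[2)] For $n=3$, Guillot \cite{Gu1,Gu2} proved that the spectra of the individual idempotents leave only finitely many possibilities for a general algebra. Guillot and Ram\'irez \cite{GR} obtained uniqueness within the class of maps having an invariant line.
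\item[3)] For odd $n$, finiteness follows from Komatsudani-Quispe's computation \cite{KQ} of the generic rank of the Baum--Bott map. The planar case was studied by Lins Neto and Pereira \cite{LP}. In the plane this map is far from injective: it has degree $240$ on foliations of degree two \cite{LN}.
\item[4)] If periodic points of higher periods are also used, a general rational map of $\PP^1$ is determined by its multipliers up to finitely many choices \cite{Mc}, and in fact uniquely \cite{JX}. Gauthier, Taflin and Vigny \cite{GTV} proved the corresponding finiteness statement in higher dimensions. These results hold in all degrees, whereas ours concerns degree two and uses only fixed points.
\end{itemize}
To our knowledge, uniqueness was not known for any $n\ge3$, even with the eigenvalues grouped by idempotents.

Following \cite{KT1}, we call an algebra \emph{generic} if it has $2^n-1$ nonzero idempotents and $\frac12\notin\sigma(A)$. A generic algebra is \emph{isospectral} if all the operators $L_c$, $c\in\Idm(A)$, have the same characteristic polynomial. Krasnov and Tkachev \cite{KT2} found a close relation between such algebras and the \emph{medial} identity $(xy)(zw)=(xz)(yw)$, which raises the question whether every isospectral algebra is medial. Our second result answers this in the negative. It also shows that $\cU$ cannot be replaced by the set of all generic algebras.

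\begin{theorem}\label{th2}
\leavevmode
\begin{itemize}
\item[(A)] For every $n\ge3$ there is an $(n-2)$-dimensional family of generic $n$-dimensional algebras with the same Peirce spectrum, in which each isomorphism class occurs only finitely many times.
\item[(B)] There is a four-dimensional isospectral algebra which is not medial.
\end{itemize}
\end{theorem}

Although $\frac12$ never lies in the spectrum of a generic algebra, it drives the proof of Theorem~\ref{th1}. Replacing $x^2$ by $x^2+\ell(x)x$, with $\ell$ linear, dilates the nontrivial eigenvalues at an idempotent $c$ about $\frac12$ by the factor $(1+\ell(c))^{-1}$. For a general algebra, we show that these are essentially the only first order deformations acting by such dilations. The tangent space to the variety of all spectra therefore reveals the numbers $\ell(c)$, and these determine the multiplication. Recovering an object from a tangent space in this way is the strategy of the variational Torelli theorems of Hodge theory; see \cite{Do}.

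The plan of the paper is as follows. Section~\ref{sec:prelim} collects facts about generic algebras and the examples used later. Section~\ref{sec:gam} reconstructs an algebra from the linearization of its spectrum, under a rigidity assumption which is verified in Section~\ref{sec:lin}. In Section~\ref{sec:mon} we recover the grouping of the eigenvalues by idempotents. Theorems~\ref{th1} and~\ref{th2} are proved in Sections~\ref{sec:proof} and~\ref{sec:exc}, and Section~\ref{sec:appl} contains applications.

\section{Preliminaries and some examples}\label{sec:prelim}

\subsection{Generic algebras}
Put $N=2^n-1$. We identify $A\in\cV$ with its squaring map $F(x)=x^2$, so that $DF(x)=2L_x$. For $c\in\Idm(A)$, let $\bar L_c$ be the operator induced by $L_c$ on $V/\C c$, and put
\[
\Phi_c=1-2\bar L_c .
\]
The $n-1$ eigenvalues $\mu=1-2\lambda$ of $\Phi_c$ are called the \emph{exponents} of $c$. The following two propositions are standard, cf.\ \cite{KT1,Gu1}.

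\begin{proposition}\label{pro:bezout}
If $\frac12\notin\sigma(A)$, then $|\Idm(A)|\le N$. Equality holds if and only if $x^2\ne0$ for all $x\ne0$.
\end{proposition}

\begin{proof}
Consider the $n$ quadrics $F(x)=tx$ in $\PP^n$. Their common points with $t=1$ are the idempotents, including $0$. These points are isolated and simple, because $1-2L_c$ is invertible. The common points with $t=0$ correspond to elements of square zero. The intersection has at most $2^n$ irreducible components \cite[Example~12.3.1]{Fu}. This gives the inequality, and shows that equality excludes points with $t=0$. Conversely, if there are no such points, B\'ezout's theorem gives exactly $2^n$ idempotents.
\end{proof}

Thus $A$ is generic exactly when these quadrics meet transversally in $2^n$ affine points. The generic algebras form a Zariski open set $\cV_{gen}$, over which the idempotents form a finite unramified covering.

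\begin{proposition}\label{pro:generic}
Let $A$ be generic.
\begin{itemize}
\item[(i)] A polynomial of degree at most two which vanishes on $\Idm(A)\cup\{0\}$ has the form $\eta(x^2-x)$, where $\eta\in V^*$.
\item[(ii)] The set $\Idm(A)$ spans $V$ and determines the multiplication. In particular, $A$ has finitely many automorphisms.
\item[(iii)] The exponents satisfy the syzygy
\begin{equation}\label{syz}
\sum_{c\in\Idm(A)}\frac1{\det\Phi_c}=1 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The components of $F(x)-tx$ define a reduced complete intersection, so they generate its homogeneous ideal. This gives (i). By (i), no nonzero quadratic form vanishes on $\Idm(A)$. Applying this to the square of a linear form, and to the difference of two squaring maps, we obtain (ii). Finally, the Euler--Jacobi formula \cite[Chapter~5]{GH} states that the sum of $\det(1-2L_c)^{-1}$ over all $2^n$ idempotents is zero. The term $c=0$ equals $1$, and $\det(1-2L_c)=-\det\Phi_c$ for $c\neq0$.
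\end{proof}

\begin{example}\label{ex:cyclic}
For $m\ge2$, the \emph{cyclic algebra} $C_m$ is $\C^m$ with the squaring map
\[
Q(x)_k=x_{k-1}^2,\qquad k\in\Z/m .
\]
It is the medial isospectral algebra of \cite{KT2}, and it corresponds to the Jouanolou foliation. Its nonzero idempotents are
\[
c_\theta=(\theta^{2^k})_{k\in\Z/m},\qquad \theta^{2^m-1}=1 .
\]
The matrix $g_\theta=\diag(c_\theta)$ is an automorphism taking $\mathbf 1=(1,\dots,1)$ to $c_\theta$. Moreover, $L_{\mathbf 1}$ is the cyclic shift $S$, given by $(Sx)_k=x_{k-1}$. Hence $C_m$ is generic, and the exponents of each $c_\theta$ are the numbers $1-2\zeta$ with $\zeta^m=1$, $\zeta\ne1$.
\end{example}

\begin{example}\label{ex:ext}
Let $n=m+1\ge3$. For an $m\times m$ matrix $B$, define an algebra on $\C^m\oplus\C$ by
\[
F_B(x,t)=(Q(x)+tBx,\;t^2).
\]
Then $e=(0,1)$ is an idempotent, $DF_B(e)=B\oplus2$, and $\Phi_e=1-B$. The algebra $F_0$ is the direct sum $C_m\oplus\C$. Its other nonzero idempotents are $(c_\theta,0)$ and $(c_\theta,1)$. Their exponents are those of $c_\theta$ together with $1$ and $-1$, respectively. Thus $F_0$ is generic, and $e$ is its only idempotent with a multiple exponent.
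\end{example}

\subsection{Marked algebras}
Let $\cV^\circ\subset\cV_{gen}$ be the open set on which every $\Phi_c$ has $n-1$ distinct eigenvalues. It contains $C_n$, so it is dense and connected.

A \emph{marking} of $A\in\cV^\circ$ is a numbering $c_1,\dots,c_N$ of $\Idm(A)$ together with a numbering $\mu_{i1},\dots,\mu_{i,n-1}$ of the exponents of each $c_i$. The marked algebras form a finite unramified covering $\cX\to\cV^\circ$. Each connected component of $\cX$ is smooth and irreducible and maps onto $\cV^\circ$. The exponents define a morphism
\[
\mu:\cX\to(\C^*)^I,\qquad I=\{1,\dots,N\}\times\{1,\dots,n-1\}.
\]
We denote by $\Sigma$ the closure of its image, and we call the subsets $\{i\}\times\{1,\dots,n-1\}$ the \emph{rows} of $I$. By Proposition~\ref{pro:generic}(ii), the group $\GL(V)$ acts freely on $\cX$. The map $\mu$ is constant on its orbits. We put
\[
\delta=\dim\cV-n^2=\tfrac12n^2(n-1).
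\]

\section{Gametization and one half}\label{sec:gam}

Given $\ell\in V^*$, let $A_\ell$ be the algebra with the product
\[
x*y=xy+\tfrac12\ell(x)y+\tfrac12\ell(y)x .
\]
Its squaring map is $F(x)+\ell(x)x$. When $\ell$ is a multiple of the weight homomorphism of a baric algebra, this construction is known as gametization; see \cite{EL} and \cite[Section~8]{Tk}. We keep the name for arbitrary $\ell$. The same deformation occurs in Guillot's work on maps and foliations \cite{Gu1}.

\begin{proposition}\label{pro:gam}
Let $c\in\Idm(A)$ and $1+\ell(c)\ne0$. Then $c'=c/(1+\ell(c))$ is an idempotent of $A_\ell$, and
\begin{equation}\label{gam}
\Phi_{c'}=\frac{\Phi_c}{1+\ell(c)} .
\end{equation}
\end{proposition}

\begin{proof}
We have $c*c=(1+\ell(c))c$. The $*$-multiplication by $c'$ induces on $V/\C c$ the operator $(\bar L_c+\frac12\ell(c))/(1+\ell(c))$, which gives \eqref{gam}.
\end{proof}

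For $B\in\End V$ write $[B,F](x)=BF(x)-DF(x)Bx$. These maps form the tangent space to the $\GL(V)$-orbit of $F$. Put
\[
T_F=\{[B,F]+\ell(x)x:\ B\in\End V,\ \ell\in V^*\}\subset\cV .
\]
If $F$ is generic, then
\begin{equation}\label{dimT}
\dim T_F=n^2+n .
\end{equation}
Indeed, by \eqref{gam} the derivative of $\log\det\Phi_c$ along $[B,F]+\ell(x)x$ is $-(n-1)\ell(c)$. If this tangent vector is zero, then $\ell=0$ because the idempotents span $V$. Then $B$ is a derivation, so $B=0$ because the automorphism group is finite.

For $Y\in\cV$, a dot will denote the derivative at $s=0$ along the deformation $F+sY$.

\begin{definition}
An algebra $F\in\cV^\circ$ is \emph{rigid} if every solution $Y\in\cV$ of the linear system
\begin{equation}\label{rigid}
\frac{\dot\mu_{i1}}{\mu_{i1}}=\dots=\frac{\dot\mu_{i,n-1}}{\mu_{i,n-1}},\qquad 1\le i\le N,
\end{equation}
belongs to $T_F$.
\end{definition}

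For $Y=[B,F]+\ell(x)x$, formula \eqref{gam} gives
\begin{equation}\label{dgam}
\dot\mu_{ij}/\mu_{ij}=-\ell(c_i).
\end{equation}
Thus $T_F$ always consists of solutions. By \eqref{dimT}, rigidity means that the solution space of \eqref{rigid} has dimension at most $n^2+n$. It is therefore a Zariski open condition. It does not depend on the marking and is invariant under $\GL(V)$.

For $\xi\in\cX$, let $W_\xi\subset\C^I$ be the image of the linear map $Y\mapsto(\dot\mu_{ij}/\mu_{ij})$.

\begin{proposition}\label{pro:recon}
If $\xi\in\cX$ is rigid, then $\dim W_\xi=\delta$. If $\xi$ and $\xi'$ are rigid and $W_\xi=W_{\xi'}$, then the underlying algebras are isomorphic.
\end{proposition}

\begin{proof}
Suppose that all $\dot\mu_{ij}$ vanish. By rigidity $Y=[B,F]+\ell(x)x$, and $\ell=0$ by \eqref{dgam}. So the kernel has dimension $n^2$, which proves the first claim.

Identify $\C^N$ with the space of vectors in $\C^I$ that are constant on each row. Rigidity and \eqref{dgam} give
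\[
W_\xi\cap\C^N=\{(\ell(c_1),\dots,\ell(c_N)):\ \ell\in V^*\}.
\]
If $W_\xi=W_{\xi'}$, the injective maps $\ell\mapsto(\ell(c_i))_i$ and $\ell\mapsto(\ell(c_i'))_i$ thus have the same image. Hence there is $g\in\GL(V)$ with $gc_i=c'_i$ for all $i$. By Proposition~\ref{pro:generic}(ii), $g$ is an isomorphism of algebras.
\end{proof}

\section{Linearization of the Peirce spectrum}\label{sec:lin}

This section is devoted to the following statement.

\begin{proposition}\label{pro:rigid}
Rigid algebras exist in every dimension $n\ge3$.
\end{proposition}

For odd $n$ we compute at the cyclic algebra, using the characters of its diagonal automorphism group. This method is due to \cite{LP}, and the outcome is in substance the result of \cite{KQ}. We give a complete proof, since the same formulae are needed for even $n$, where a different algebra has to be used.

\subsection{The variation formula}
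Let $c$ be an idempotent of a generic algebra $F$, and let $Y$ be any polynomial map of $V$. The fixed point $c$ of $F$ continues to a fixed point of $F+sY$. Suppose that $1-\mu$ is a simple eigenvalue of $DF(c)$, with spectral projection $\pi$. Its continuation satisfies
\begin{equation}\label{var}
\dot c=(1-2L_c)^{-1}Y(c),\qquad \dot\mu=-\tr\pi\bigl(DY(c)+2L_{\dot c}\bigr).
\end{equation}

We apply this to $C_m$, $m\ge3$, with standard basis $(e_k)$. To a monomial map $Y=x^\alpha e_k$ we assign the \emph{weight} and the polynomial
\[
w=\sum_i\alpha_i2^i-2^k\in\Z/(2^m-1),\qquad
p_Y=\sum_i\alpha_iz^{k-i}-2z\in\C[z]/(z^m-1).
\]
Extend $Y\mapsto p_Y$ by linearity, and let $Y_w$ be the part of $Y$ of weight $w$. Let $\cR\subset\C[z]/(z^m-1)$ be the plane spanned by $1-2z$ and $1+z+\dots+z^{m-1}$.

\begin{lemma}\label{lem:fourier}
Let $\mu_\zeta=1-2\zeta$, $\zeta\ne1$, be the exponents of $c_\theta$. The ratio $\dot\mu_\zeta/\mu_\zeta$ is independent of $\zeta$ at every $c_\theta$ if and only if $p_{Y_w}\in\cR$ for every $w$.
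\end{lemma}

\begin{proof}
Let $Y=x^\alpha e_k$ and $c=\mathbf 1$. The projection corresponding to the eigenvalue $\zeta$ of $S$ satisfies $\tr(\pi M)=\frac1m\sum_{l,i}\zeta^{l-i}M_{li}$. Summing the coordinates in $(1-2S)\dot c=e_k$ gives $\sum_l\dot c_l=-1$. Since $L_{\dot c}=S\diag(\dot c)$, formula \eqref{var} yields $\dot\mu_\zeta=-p_Y(\zeta)/m$.

Further, $g_\theta^{-1}\circ Y\circ g_\theta=\theta^wY$. Hence, for an arbitrary $Y$, we have at $c_\theta$
\[
\dot\mu_\zeta=-\frac1m\sum_w\theta^wp_{Y_w}(\zeta).
\]
The values of a polynomial at the roots $\zeta\ne1$ are proportional to $1-2\zeta$ exactly when it lies in $\cR$. The claim follows from the linear independence of the characters $\theta\mapsto\theta^w$.
\end{proof}

To compare weights, write $J\sim J'$ for nonempty multisets in $\Z/m$ if $\sum_{i\in J}2^i\equiv\sum_{i\in J'}2^i$ modulo $2^m-1$. Distinct nonempty \emph{sets} are inequivalent, by uniqueness of binary expansions. A multiset is reduced to an equivalent set by the carries $\{i,i\}\to\{i+1\}$, each of which lowers its size. Consequently:
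\begin{itemize}
\item[(W1)] equivalent multisets of size two are equal;
\item[(W2)] a set of size three is equivalent to no other multiset of size at most three.
\end{itemize}
By (W1), the residues $2^a-2^b$ with $a\ne b$ are nonzero and pairwise distinct.

\subsection{Odd dimensions}
We show that $C_m$ is rigid for odd $m\ge3$. The quadratic monomials fall into four classes:
\begin{itemize}
\item[a)] $x_{k-1}^2e_k$, of weight $0$;
\item[b)] $x_ax_ke_k$, of weight $2^a=2^{a+1}-2^a$;
\item[c)] $x_{a-1}^2e_b$ and $x_ax_be_{b+1}$ with $a\notin\{b,b+1\}$, of weight $2^a-2^b$;
\item[d)] $x_ix_je_k$ with $i\ne j$ and $k\notin\{i,j,i+1,j+1\}$.
\end{itemize}

A weight in class d) is never of the form $2^a-2^b$. Otherwise $\{i,j,b\}\sim\{a,k\}$, so by (W2) we may assume $b=j$. Then (W1) gives $\{i,j+1\}=\{a,k\}$, which is excluded. Thus different classes have different weights.

Suppose that two distinct monomials $x_ix_je_k$ and $x_{i'}x_{j'}e_{k'}$ of class d) have the same weight, so that $\{i,j,k'\}\sim\{i',j',k\}$. If either side is a set, the two sides are equal by (W2). Then $k=k'$ and the monomials coincide. So we may assume $k'=j$ and $k=j'$. Now (W1) gives $\{i,j+1\}=\{i',k+1\}$, and the two monomials are
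\begin{equation}\label{pair}
x_{k+1}x_je_k\qquad\text{and}\qquad x_{j+1}x_ke_j .
\end{equation}
Each of them determines the other. Hence a weight in class d) carries either one monomial or one pair \eqref{pair}.

We now count the solutions of $p_{Y_w}\in\cR$. Class a) contributes at most $m$ dimensions. In class b), for $Y=x_a\sum_ky_kx_ke_k$ we have
\[
p_Y=\sum_ky_kz^{k-a}+(1-2z)\sum_ky_k .
\]
So each $a$ contributes two dimensions, and the class contributes $2m$.

In classes c) and d), the polynomial $p_Y$ has constant coefficient zero and vanishes at $z=1$. The only element of $\cR$ with both properties is $0$, so the condition becomes $p_{Y_w}=0$. The monomial $x_ax_be_{b+1}$ of class c) has $p_Y=z^{b+1-a}-z\ne0$. Thus each of the $m(m-2)$ weights in this class contributes at most one dimension.

For a monomial of class d), the coefficient of $z$ in $p_Y$ is $-2$. The pair \eqref{pair} gives the polynomials
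\[
z^{-1}+z^{k-j}-2z\qquad\text{and}\qquad z^{-1}+z^{j-k}-2z .
\]
They are linearly dependent only if they are equal, that is, if $2(k-j)\equiv0$ modulo $m$. This is impossible because $m$ is odd and $j\ne k$. So class d) contributes nothing.

By Lemma~\ref{lem:fourier}, the solution space of \eqref{rigid} has dimension at most $m+2m+m(m-2)=m^2+m$. Hence $C_m$ is rigid.

\subsection{Even dimensions}
Let $n=m+1$ with $m\ge3$ odd. Fix a diagonal matrix $\Delta=\diag(d_k)$ with distinct entries, and consider the algebras $F_{\varepsilon\Delta}$ of Example~\ref{ex:ext}. For small $\varepsilon\ne0$ they lie in $\cV^\circ$. We show that they are rigid.

The equations \eqref{rigid} depend continuously on $\varepsilon$ and have a limit at $\varepsilon=0$. For the idempotents other than $e$ this is clear, since their exponents are simple at $\varepsilon=0$. At $e$, the operator $DF_{\varepsilon\Delta}(e)=\varepsilon\Delta\oplus2$ is diagonal. By \eqref{var}, the equations there state that the $m$ numbers
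\begin{equation}\label{ate}
\frac{(DY(e)+2L_{\dot e})_{kk}}{1-\varepsilon d_k},\qquad k\in\Z/m,
\end{equation}
are equal, and these expressions are also continuous at $\varepsilon=0$.

By continuity, $T_{F_0}$ consists of solutions of the limit system. It suffices to prove that there are no others, because the dimension of the solution space is upper semicontinuous and \eqref{dimT} holds for $F_0$. Write a solution as
\[
Y(x,t)=\bigl(Y'(x)+tBx+t^2v,\;\; q(x)+t\,\omega(x)+\kappa t^2\bigr),
\]
where $Y'$ and $q$ are quadratic and $\omega$ is linear. Since $DF_0$ is block diagonal, \eqref{var} can be applied to each block separately.

At $(c_\theta,0)$, the variations of the exponents $1-2\zeta$, $\zeta\neq1$, are those caused by $Y'$ in $C_m$. As $C_m$ is rigid, $Y'\in T_Q$. After subtracting an element of $T_{F_0}$ we may assume that $Y'=0$. These variations then vanish, so the variation of the remaining exponent $1$ vanishes too. By \eqref{var}, this means
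\[
\omega(c_\theta)+2q(c_\theta)=0\qquad\text{for all }\theta .
\]
Proposition~\ref{pro:generic}(i) gives $q=\eta\circ Q$ and $\omega=-2\eta$ for some linear form $\eta$.

Let $\beta$ be, in turn, the linear map sending $(x,t)$ to $(0,\eta(x))$, $(0,t)$ and $(tv,0)$. The corresponding elements $[\beta,F_0]$ of $T_{F_0}$ are
\[
(0,\;\eta(Q(x))-2t\eta(x)),\qquad (0,-t^2),\qquad (t^2v-2tL_vx,\;0).
\]
Subtracting a combination of them, we reduce to the case $Y=(tBx,0)$.

At $(c_\theta,1)$, the variations of the exponents $1-2\zeta$, $\zeta\neq1$, are those caused by the linear map $B$ in $C_m$. The monomials $x_ie_k$ with $i\ne k$ have distinct nonzero weights, and the monomials $x_ke_k$ have weight zero. If $B_{ki}\ne0$ and $r=k-i\ne0$, Lemma~\ref{lem:fourier} therefore gives
\[
z^r-2z=a(1-2z)+b(1+z+\dots+z^{m-1})
\]
for some $a,b\in\C$. For $r=1$, the coefficients of $z^2$ and $1$ give $a=b=0$, which is absurd. For $r\ne1$, the coefficients of $z^r$ and $1$ give $b=1$ and $a=-1$, and then the coefficient of $z$ gives $-2=3$. Hence $B$ is diagonal.

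Finally, $Y(e)=0$, so $\dot e=0$ and the numbers \eqref{ate} at $\varepsilon=0$ are the $B_{kk}$. Thus $B$ is scalar. Since $(tx,0)=t\cdot(x,t)+(0,-t^2)\in T_{F_0}$, we obtain $Y\in T_{F_0}$. This proves Proposition~\ref{pro:rigid}.\qed

\begin{corollary}\label{cor:dim}
Let $n\ge3$. The image under $\mu$ of every component of $\cX$ has dimension $\delta$. If $Z\subset\cX$ is the nonrigid locus, then $\dim\overline{\mu(Z)}<\delta$.
\end{corollary}

\begin{proof}
Each component maps onto $\cV^\circ$, so its rigid points are dense. At these points $d\mu$ has rank $\delta$ by Proposition~\ref{pro:recon}. The closed set $Z$ has dimension less than $\dim\cV$, and it is a union of orbits of dimension $n^2$ on which $\mu$ is constant.
\end{proof}

\section{Grouping the Peirce eigenvalues}\label{sec:mon}

Let $n\ge3$. The permutations of $I$ which preserve its partition into rows act on $\cX$ by changing the marking.

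\begin{lemma}\label{lem:mon}
Let $\cX_0$ be a component of $\cX$, and fix a row of $I$.
\begin{itemize}
\item[(i)] There is a point of $\cX_0$ at which all exponents in this row are as close to $1$ as we please.
\item[(ii)] Every permutation of this row which fixes the rest of $I$ maps $\cX_0$ to itself.
\end{itemize}
\end{lemma}

\begin{proof}
The pairs $(A,c)$ with $c\in\Idm(A)$ form an affine bundle over $V\setminus\{0\}$, because $F(c)=c$ is a linear condition on $F$. So they form an irreducible variety, and its open part over $\cV^\circ$ is connected. If $i$ is the index of the row, the covering map $\xi\mapsto(A,c_i)$ from $\cX_0$ to this part is therefore onto. Hence, for every small $B$ with distinct eigenvalues, $\cX_0$ contains a marking of the algebra $F_B$ of Example~\ref{ex:ext} with $c_i=e$. Since $\Phi_e=1-B$, this proves (i).

Every permutation of the eigenvalues of a matrix with simple spectrum is induced by a loop of such matrices. After scaling, the loop stays as close to $0$ as we please. Along the corresponding loop of algebras $F_B$, the idempotents stay close to those of $F_0$. So do the exponents, which are simple at all idempotents of $F_0$ other than $e$. Thus the lift of the loop to $\cX_0$ permutes row $i$ in the prescribed way and changes nothing else. This proves (ii).
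\end{proof}

\begin{proposition}\label{pro:group}
If a permutation $\rho$ of $I$ does not preserve the partition into rows, then $\dim(\Sigma\cap\rho\Sigma)<\delta$.
\end{proposition}

\begin{proof}
Otherwise $\mu(\cX_0)\subset\rho\Sigma$ for some component $\cX_0$. The syzygy \eqref{syz} holds on $\Sigma$. Hence there is a partition $\mathcal P$ of $I$ into blocks of size $n-1$, different from the partition into rows, such that
\[
\sum_{P\in\mathcal P}\ \prod_{k\in P}\mu_k^{-1}=1\qquad\text{on }\cX_0 .
\]
Choose $a$ and $b$ in the same row but in different blocks $P\ni a$ and $P'\ni b$. By Lemma~\ref{lem:mon}(ii), the relation remains true when $\mu_a$ and $\mu_b$ are interchanged. Subtracting the two relations and using $\mu_a\ne\mu_b$, we obtain
\begin{equation}\label{mult}
\prod_{k\in P\setminus\{a\}}\mu_k=\prod_{k\in P'\setminus\{b\}}\mu_k\qquad\text{on }\cX_0 .
\end{equation}
The two index sets are disjoint, and they are nonempty because $n\ge3$.

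Gametization with small $\ell$ keeps a given point in $\cX_0$ and divides row $i$ by $1+\ell(c_i)$. These are pairwise nonproportional irreducible polynomials in $\ell$. By unique factorization, the two index sets in \eqref{mult} meet the same rows. So some $a'\in P\setminus\{a\}$ and $b'\in P'\setminus\{b\}$ lie in one row. Interchanging them in \eqref{mult} gives $\mu_{a'}^2=\mu_{b'}^2$. As $\mu_{a'}\ne\mu_{b'}$, we get $\mu_{a'}=-\mu_{b'}$ on $\cX_0$, contrary to Lemma~\ref{lem:mon}(i).
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:proof}

Let $\cV'\subset\cV^\circ$ be the open set on which all $(n-1)N$ exponents are distinct and different from $-1$. By \eqref{gam}, it contains $A_\ell$ for any $A\in\cV^\circ$ and a general $\ell$, so it is dense. Every $A\in\cV'$ satisfies (A).

Let $A\in\cV'$, and let $A'$ be an $n$-dimensional algebra with $\sigma(A')=\sigma(A)$. Since $\frac12\notin\sigma(A')$, Proposition~\ref{pro:bezout} shows that $A'$ has at most $N$ nonzero idempotents. Each of them contributes at most $n-1$ numbers to $\sigma(A')\setminus\{1\}$. This set has $(n-1)N$ elements, so $A'\in\cV'$, and $A'$ has the same exponents as $A$.

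An isomorphism $A\to A'$ must take each idempotent of $A$ to the only idempotent of $A'$ with the same spectrum. Since the idempotents span $V$, there is at most one isomorphism. It remains to prove that one exists.

If $n=2$, take $\cU=\cV'$. Choose distinct $\lambda_1,\lambda_2\in\sigma(A)\setminus\{1\}$. In each of the two algebras, the corresponding idempotents form a basis $c_1,c_2$, and $c_1c_2=\lambda_2c_1+\lambda_1c_2$. So $A\cong A'$.

Now let $n\ge3$. By Corollary~\ref{cor:dim}, the variety $\Sigma$ has pure dimension $\delta$. Let $\Gamma\subset\Sigma$ be the union of the singular locus of $\Sigma$, the set $\overline{\mu(Z)}$, and the finitely many sets $\Sigma\cap\rho\Sigma$ of Proposition~\ref{pro:group}. Then $\Gamma$ is closed and $\dim\Gamma<\delta$. Hence $\mu^{-1}(\Gamma)$ is closed and nowhere dense in $\cX$, and so is its image in $\cV^\circ$. Let $\cU$ be the complement of this image in $\cV'$. It is dense, Zariski open and invariant under $\GL(V)$.

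Let $A\in\cU$, and choose markings $\xi$ of $A$ and $\xi'$ of $A'$. Then $\mu(\xi)=\rho\mu(\xi')$ for some permutation $\rho$ of $I$. Since $\mu(\xi)\notin\Gamma$, this permutation preserves the partition into rows. After changing the marking of $A'$, we may therefore assume that $\mu(\xi)=\mu(\xi')$.

This common point does not lie in $\mu(Z)$, so both $\xi$ and $\xi'$ are rigid. It is also a smooth point of $\Sigma$. By Proposition~\ref{pro:recon}, the images of $d\mu$ at $\xi$ and at $\xi'$ have dimension $\delta$, so both coincide with the tangent space of $\Sigma$ at this point. Thus $W_\xi=W_{\xi'}$, and Proposition~\ref{pro:recon} gives $A\cong A'$.\qed

\section{Algebras not determined by their spectrum}\label{sec:exc}

Here we prove Theorem~\ref{th2}.

\subsection{Families with constant spectrum}
Let $m=n-1\ge2$. For $b\in\C^m$ with $\prod_kb_k=2^m$, let $A^b$ be the algebra on $\C^m\oplus\C$ with the squaring map
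\[
(x,t)\mapsto\bigl(Q(x)-t^2Q(b)+tx,\;t^2\bigr).
\]
Its nonzero idempotents are of two kinds. The first kind consists of the $2^m-1$ points $(c_\theta,0)$. Their exponents are those of $c_\theta$ together with $1$, so they have modulus at most $3$. The second kind consists of the $2^m$ points $(x,1)$ with $x_k=\pm b_k$. Their exponents are the eigenvalues of $-DQ(x)$, that is, the roots of
\[
\mu^m=(-2)^m\prod_kx_k=\pm4^m .
\]
Both signs occur equally often. Hence $A^b$ is generic and its spectrum does not depend on $b$.

An isomorphism $A^b\to A^{b'}$ preserves the two kinds, since the exponents of the second kind have modulus $4$. So it restricts to an automorphism $g$ of the subalgebra $C_m=\{t=0\}$. It also fixes the barycentre $(0,1)$ of the idempotents of the second kind. Therefore $b'_k=\pm(gb)_k$ for all $k$. As $C_m$ has finitely many automorphisms, this proves (A).

\subsection{An isospectral algebra which is not medial}
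Let $p$ be a root of $p^6-64p^3-64=0$, and define $q,u,v$ by
\[
q=-4/p,\qquad u^2=p^2+8q,\qquad v=-pu/2 .
\]
Then $u\ne0$, because $p^3\ne32$. The equation for $p$ gives $v^2=q^2+8p$. Put
\[
s_0=\frac{p+u}2,\qquad s_2=\frac{p-u}2,\qquad s_1=\frac{q+v}2,\qquad s_3=\frac{q-v}2 ,
\]
so that
\begin{equation}\label{ss}
s_0s_2=-2q,\qquad s_1s_3=-2p,\qquad s_0s_1s_2s_3=-16 .
\end{equation}
Let $A$ be the algebra on $\C^4$ with the squaring map
\[
F_k(x)=x_{k-1}^2+s_kx_{k+1}x_{k+2},\qquad k\in\Z/4 .
\]

The matrix $DF$ has zero diagonal, so $\tr DF=0$. By \eqref{ss},
\[
\tfrac12\tr(DF)^2=(2p+s_1s_3)x_0x_2+(2q+s_0s_2)x_1x_3=0 .
\]
Next,
\[
\tfrac13\tr(DF)^3=\sum_kr_kx_kx_{k+1}^2,\qquad r_k=s_k(4+s_{k+2}s_{k+3}).
\]
We claim that this cubic equals
\begin{equation}\label{cubic}
a(x_0F_2-x_2F_0)+b(x_1F_3-x_3F_1),\qquad a=2u-\frac{20q}u,\quad b=2v+\frac{40}u .
\end{equation}
The cubic \eqref{cubic} is a combination of the same four monomials, with coefficients $a+bs_3$, $b-as_0$, $-a-bs_1$ and $as_2-b$. The claim thus follows from the equalities
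\begin{align*}
r_0+r_2&=4p-2q^2=-bv, & r_0-r_2&=4u+2qv=2a+bq,\\
r_1+r_3&=4q-2p^2=-au, & r_1-r_3&=4v-2pu=2b-ap .
\end{align*}

Clearly \eqref{cubic} vanishes when $F(x)=x$. So every $c\in\Idm(A)$ satisfies $\tr L_c=\tr L_c^2=\tr L_c^3=0$. Since $1\in\sigma(c)$, the characteristic polynomial of $L_c$ is $\lambda^4-1$. In particular, $\frac12\notin\sigma(A)$.

Suppose that $F(x)=0$. Multiplying the four equations $x_{k-1}^2=-s_kx_{k+1}x_{k+2}$ and using $\prod_ks_k\ne1$, we see that some $x_j$ vanishes. The equation $F_{j-2}=0$ then gives $x_{j+1}=0$, and repeating this step gives $x=0$. By Proposition~\ref{pro:bezout}, $A$ is generic, and hence isospectral.

Finally, $e_k^2=e_{k+1}$ and $e_{k+1}e_{k+2}=\frac12s_ke_k$. If $A$ were medial, the equalities $(e_{k+1}e_{k+2})^2=e_{k+1}^2e_{k+2}^2$ would give $s_k^2=2s_{k+1}$ for all $k$. Then $\prod_ks_k\in\{0,16\}$, contrary to \eqref{ss}. This proves (B).\qed

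\section{Some applications}\label{sec:appl}

\subsection{Invariants and syzygies}
For a generic algebra $A$, put
\[
\chi_A(\lambda)=\prod_{c\in\Idm(A)}\det(\lambda-\bar L_c).
\]
The coefficients of $\chi_A$ are $\GL(V)$-invariant regular functions on $\cV_{gen}$.

\begin{corollary}
The coefficients of $\chi_A$ generate the field of all rational $\GL(V)$-invariants on $\cV$. This field has transcendence degree $\frac12n^2(n-1)$. Thus the $(n-1)(2^n-1)$ Peirce eigenvalues satisfy exactly
\[
(n-1)\bigl(2^n-1-\tfrac12n^2\bigr)
\]
independent syzygies, in the sense that this is the codimension of $\Sigma$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th1}, the coefficients separate the orbits in $\cU$. In characteristic zero, invariants which separate general orbits generate the field of invariants \cite[Lemma~2.1]{PV}. The orbits in $\cU$ have dimension $n^2$, which gives the two counts.
\end{proof}

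\subsection{Other ground fields}

\begin{corollary}
Let $A$ and $A'$ be $n$-dimensional commutative algebras over a subfield $K\subset\C$, for instance over the reals. If $A\otimes_K\C\in\cU$ and $\sigma(A\otimes_K\C)=\sigma(A'\otimes_K\C)$, then $A$ and $A'$ are isomorphic over $K$.
\end{corollary}

\begin{proof}
The complex isomorphism is unique. So its matrix is fixed by every automorphism of $\C$ over $K$, and hence has entries in $K$.
\end{proof}

\subsection{Quadratic maps of projective space}

\begin{corollary}
Let $f$ be a general holomorphic self-map of $\PP^{n-1}$ of degree two, $n\ge2$. Let $f'$ be any such map with the same set of eigenvalues of the differentials at fixed points. Then $f'$ is conjugate to $f$ by a projective transformation.
\end{corollary}

\begin{proof}
Lift $f$ and $f'$ to homogeneous quadratic maps of $V$. These define algebras $A$ and $A'$ without nonzero elements of square zero, and $A\in\cU$ when $f$ is general. The fixed points are the lines spanned by the nonzero idempotents, and the differential at $\C c$ is conjugate to $2\bar L_c$. Hence $\sigma(A)=\sigma(A')$, and Theorem~\ref{th1} applies.
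\end{proof}

\end{document}
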